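\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\def\E{\mathbb{E}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}\def\I{\mathbb{I}}\def\Sb{\mathbb{S}}
\def\Bc{\mathcal{B}}\def\Dc{\mathcal{D}}\def\Ec{\mathcal{E}}\def\Fc{\mathcal{F}}
\def\Jc{\mathcal{J}}\def\Lc{\mathcal{L}}\def\Nc{\mathcal{N}}\def\Qc{\mathcal{Q}}
\def\Rc{\mathcal{R}}\def\Tc{\mathcal{T}}\def\Xc{\mathcal{X}}\def\Yc{\mathcal{Y}}\def\Zc{\mathcal{Z}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bG{\mathbf{G}}\def\bI{\mathbf{I}}\def\bM{\mathbf{M}}
\def\bN{\mathbf{N}}\def\bO{\mathbf{O}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}\def\bR{\mathbf{R}}
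\def\bS{\mathbf{S}}\def\bU{\mathbf{U}}\def\bV{\mathbf{V}}\def\bZ{\mathbf{Z}}\def\bF{\mathbf{F}}
\def\bH{\mathbf{H}}\def\bSi{\mathbf{\Sigma}}\def\bTh{\mathbf{\Theta}}\def\bPh{\mathbf{\Phi}}
\def\cf{\mathfrak{c}}\def\eps{\varepsilon}

\begin{document}

\title{A Kernel Riccati Approach to Linear-Quadratic McKean-Vlasov Control Problems with Fully Random Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve linear-quadratic mean-field control problems in which every coefficient may depend on both the individual and the common noise. The horizon is finite or infinite, the weights may be indefinite, and the control may enter all diffusion coefficients. The optimal feedback is built from a linear backward stochastic differential equation and a stochastic Riccati system, whose unknowns are a matrix and a kernel driven by two independent copies of the individual noise. This system has a stabilizing solution if and only if the cost is uniformly convex and the dynamics are stabilizable; the second condition is automatic in finite horizon. We apply the result to an exhaustible resource shared by heterogeneous producers.
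\end{abstract}

\section{Introduction}

A linear-quadratic McKean-Vlasov (LQMKV) problem with deterministic matrix coefficients is solved by two Riccati equations, one for the mean of the state and one for its deviation from the mean. Basei and Pham \cite{BP} allow the affine terms to be random, and explain in their Remark 5.6 why their method stops there. A matrix coefficient that depends on the individual noise creates terms such as $\E[\Xi_tX_t]^2$, with $\Xi$ random, which do not fit a value function of the state and its mean. Our aim is to remove this restriction altogether.

We keep the weak verification argument of \cite{BP} and enlarge the class of candidates. The quadratic part of our value function is
\[
\E\big[X_t\cdot K_tX_t+X_t\cdot\Lambda_tX_t'\big],
\]
where $X'$ is a copy of $X$, independent given the common noise, and $\Lambda$ depends on the noises of both copies. The matrix $K$ solves the classical stochastic Riccati equation. The kernel $\Lambda$ solves a nonlocal backward stochastic differential equation (BSDE) that is quadratic in its martingale integrands. We solve the two equations together by deforming the coefficients. Two estimates make this possible. The derivative of $(K,\Lambda)$ along the deformation is bounded in the supremum norm by open-loop quantities alone. Consequently the BMO norm of the integrands obeys a \emph{linear} differential inequality, and cannot explode.

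Deterministic matrix coefficients are treated in \cite{Yong,HLY,Sun,BP}. Splitting off the conditional mean also works when the matrices are adapted to the common noise \cite{Pham,BP,HFG} or to a common Markov chain \cite{MWY,GWW}. Much less is known when they depend on the individual noise. Wei, Yong and Yu \cite{WYY} characterize open-loop solvability by a forward-backward system. The closest results are those of Xiong and Xu \cite{XX} and of Shao, Xu and Zhang \cite{SXZ}. The former assume definite weights and let only the mean of the state appear, in the dynamics and the running cost. They obtain the optimal control from operator equations for the whole mean trajectory and a Lagrange multiplier. The latter treat a mean-field term in the terminal cost only. Both papers work in finite horizon without common noise, and neither has a Riccati equation for the mean-field interaction. Without mean-field terms, the stochastic Riccati equation of Bismut \cite{Bis} was solved by Tang \cite{Tang}, and under uniform convexity by Sun, Xiong and Yong \cite{SXY}; see \cite{GT} for definite weights in infinite horizon.

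Several of our tools have precedents. Riccati systems for a matrix and a kernel occur in graphon control \cite{CFP,FM}, where the kernel is indexed by fixed labels rather than by noises. The use of BMO norms for quadratic BSDE systems follows \cite{Tev}, and the link between linear BSDEs with BMO coefficients and the integrability of a forward flow is used in \cite{JZ}. Continuation is classical for forward-backward equations \cite{HP}. The form of our equivalence is that of the frequency theorem \cite{Yak}.

Our main contribution is Theorem \ref{thm}. For arbitrary bounded adapted coefficients, it gives a necessary and sufficient condition for the Riccati system to have a stabilizing solution, together with the optimal feedback and the value. In finite horizon, such a solution exists exactly when the control problem has an optimum for all affine data. To our knowledge, no Riccati solution of the general problem was available, even with definite weights and no common noise. The proof uses no existence theorem for stochastic Riccati equations. We also show that the stabilizing property is needed for uniqueness, and that one of the infinite-horizon hypotheses of \cite{BP} is redundant.

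Section \ref{S2} states the problem. Section \ref{S3} contains the assumptions, the Riccati system and the verification theorem, and Section \ref{S4} solves the system. Definite weights and examples are discussed in Section \ref{S5}, and the infinite horizon in Section \ref{S6}. Section \ref{S7} gives an application and Section \ref{S8} concludes.

\section{Formulation of the Problem}\label{S2}

Fix $T\in(0,\infty]$. If $T=\infty$, then $[t,T]$ means $[t,\infty)$, and all terminal terms and terminal conditions are omitted. For $i=0,1$, let $(\Omega^i,\F^i,\mathbb P^i)$ be a filtered probability space satisfying the usual conditions and carrying a Brownian motion $(W^j)_{j\in\Jc_i}$. The index $0$ refers to the common noise and $1$ to the individual noise. The sets $\Jc_0,\Jc_1$ are finite and disjoint, $\Jc_1\ne\emptyset$, and $L^2(\Omega^1)$ is separable. The filtrations need not be Brownian. Sums over $j$ run over $\Jc_0\cup\Jc_1$.

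We use $\Omega=\Omega^0\times\Omega^1$ and the \emph{doubled space} $\Omega^0\times\Omega^1\times\Omega^1$, with points $(\omega^0,\omega,\omega')$. Each carries the product measure and the augmented product filtration $(\Fc_t)$, and $\E_t=\E[\,\cdot\,|\Fc_t]$. Integration in $\omega$ and in $\omega'$ is denoted by $\E^1$ and $\E'$. For $\phi$ defined on $\Omega$ we put $\bar\phi=\E^1\phi$ and $\phi'=\phi(\omega^0,\omega')$.

An \emph{operator} is a pair $\bA=(A,a)$ of progressive matrix-valued processes of the same size. The \emph{local part} $A$ lives on $\Omega$ and the \emph{kernel} $a$ on the doubled space. The action, adjoint and product are
\[
\bA\phi=A\phi+\E'[a\phi'],\qquad \bA^*=(A^\top,a^*),\qquad (A,a)(B,b)=(AB,\;Ab+aB'+a\circ b),
\]
where $a^*(\omega,\omega')=a(\omega',\omega)^\top$ and $(a\circ b)(\omega,\omega')=\int a(\omega,\omega'')b(\omega'',\omega')\mathbb P^1(d\omega'')$. We identify $A$ with $(A,0)$ and $a$ with $(0,a)$. Taking local parts preserves products and adjoints.

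The state $X$ takes values in $\R^d$ and the control $\alpha$ in $\R^m$. Write $z=(X,\alpha)$ as a column, and let $\Pi z=X$. Given $X_0$, the dynamics and the cost are
\begin{align}
dX_t&=(\bA_tz_t+\beta_t)\,dt+\sum_j(\bSi^j_tz_t+\gamma^j_t)\,dW^j_t,\label{sde}\\
J(\alpha)&=\E\Big[\int_0^T(z_t\cdot\bQ_tz_t+2h_t\cdot z_t)\,dt+X_T\cdot\bR X_T+2L\cdot X_T\Big].\label{cost}
\end{align}
A progressive control is \emph{admissible} if $\E\int_0^T|z_t|^2dt<\infty$. For $T<\infty$ this only asks that $\alpha$ be square-integrable. The value $V_0$ is the infimum of $J$ over admissible controls. We call $\cf=(\bA,(\bSi^j)_j,\bQ,\bR)$ the \emph{coefficients} and $(X_0,\beta,\gamma,h,L)$ the \emph{affine data}.

\begin{remark}\label{rem:model}
\textbf{a.} The drift $BX+\tilde B\bar X+C\alpha+\tilde C\bar\alpha$ has local part $(B\;\,C)$ and kernel $(\tilde B\;\,\tilde C)$, and likewise for the diffusion. A cost $z\cdot Q_1z+2z\cdot Q_2\bar z+\bar z\cdot Q_3\bar z$, with $Q_1,Q_3$ symmetric, corresponds to $\bQ=(Q_1,\,Q_2+(Q_2')^\top+\bar Q_3)$. So we cover the model of \cite{BP} with all its matrices random. Terms $\E^1[\Xi X]$, regime switching and bounded graphons are also covered.

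\textbf{b.} A discount rate $\rho$ is removed by multiplying $z$ and the affine data by $e^{-\rho t/2}$. This replaces $\bA$ by $\bA-\frac\rho2\Pi$.
\end{remark}

\section{Assumptions and Verification Theorem}\label{S3}

For $t<T$, let $L^2_t$ be the space of progressive vector processes on $[t,T]\times\Omega$ with $\|\phi\|^2=\E\int_t^T|\phi_s|^2ds<\infty$. For a random variable, $\|\eta\|^2=\E|\eta|^2$. Let $\Xc_t$ be the Hilbert space of processes
\[
dX=b\,ds+\sum_j\sigma^jdW^j\ \text{ on }[t,T],\qquad \|X\|_{\Xc_t}^2=\|X_t\|^2+\|X\|^2+\|b\|^2+\|\sigma\|^2<\infty.
\]
Put $\Zc_t=\Xc_t\times L^2_t$, and let $\Dc_t$ be the Hilbert space of triples $(\eta,\beta,\gamma)$ with $\eta\in L^2(\Fc_t)$ and $\beta,\gamma^j\in L^2_t$. For $z\in\Zc_t$ define
\[
\Ec_tz=\big(X_t,\;b-\bA z,\;(\sigma^j-\bSi^jz)_j\big),\qquad J^0_t(z)=\E\Big[\int_t^Tz\cdot\bQ z\,ds+X_T\cdot\bR X_T\Big].
\]
Thus \eqref{sde} reads $\Ec_0z=(X_0,\beta,\gamma)$. We call $z$ a \emph{homogeneous pair from $(t,\eta)$} if $\Ec_tz=(\eta,0,0)$.

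For a process $\phi$ on either space, $\|\phi\|_\infty$ is its essential bound, and
\[
\|\phi\|_p^p=\sup_{t<T}\Big\|\E_t\int_t^{(t+1)\wedge T}|\phi_s|^pds\Big\|_\infty,\qquad p=1,2.
\]
Let $\Bc^p$ be the Banach space of operators with $\|\bA\|_p=\|A\|_p+\|a\|_p<\infty$. For self-adjoint $\bS\in\Bc^\infty$, we write $\bS\ge c$ if $\E\int\phi\cdot\bS\phi\,dt\ge c\|\phi\|^2$ on $L^2_0$. By separability, this means that $\bS_t(\omega^0)\ge c$ on $L^2(\Fc^1_t)$ for a.e.\ $(t,\omega^0)$.

The first of the following conditions is in force throughout.
\begin{itemize}
\item[\textbf{(H1)}] $\bA,\bSi^j,\bQ\in\Bc^\infty$, both parts of $\bR$ are bounded and $\Fc_T$-measurable, and $\bQ,\bR$ are self-adjoint. Moreover $(X_0,\beta,\gamma)\in\Dc_0$, $h\in L^2_0$ and $L\in L^2(\Fc_T)$.
\item[\textbf{(H2)}] (\emph{Stabilizability}) There is $\kappa>0$ such that, for all $t<T$ and $\eta\in L^2(\Fc_t)$, some homogeneous pair from $(t,\eta)$ satisfies $\|z\|\le\kappa\|\eta\|$.
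\item[\textbf{(H3)}] (\emph{Uniform convexity}) There is $\delta>0$ such that $J^0_0(z)\ge\delta\|z\|^2$ for every homogeneous pair from $(0,0)$.
\end{itemize}
If $T<\infty$, (H2) always holds, and (H3) is equivalent to the usual condition $J^0_0(z)\ge c\|\alpha\|^2$ with $c>0$. Extending pairs by zero shows that (H3) carries over to every initial time.

\begin{Lemma}\label{L:op}
\begin{itemize}
\item[(i)] $\|\bA\|_1\le\|\bA\|_2\le\|\bA\|_\infty$, $\|\bA\bB\|_p\le\|\bA\|_\infty\|\bB\|_p$ and $\|\bA\bB\|_1\le\|\bA\|_2\|\bB\|_2$.
\item[(ii)] For $X$ continuous and adapted on $[t,T]$, put $|X|_\sharp^2=\sum_{k\ge0}\sup_{[t+k,t+k+1]\cap[t,T]}|X|^2$. For two such processes, on either space,
\begin{equation}\label{carl}
\E_t\int_t^T|\phi||X||\tilde X|\,ds\le\|\phi\|_1\,\E_t\big[|X|_\sharp|\tilde X|_\sharp\big].
\end{equation}
For $X\in\Xc_t$ we have $\E|X|_\sharp^2\le C\|X\|_{\Xc_t}^2$ and $\|\bA X\|\le C\|\bA\|_2\|X\|_{\Xc_t}$.
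\item[(iii)] Let $t>0$, and let $(\eps_n)$ be independent symmetric $\Fc^1_t$-measurable signs. If $\bA\in\Bc^\infty$ and $\phi\in L^2_t$, or if $\bA\in\Bc^2$ and $\phi\in\Xc_t$, then $\eps_n\bA(\eps_n\phi)\to A\phi$ in $L^2_t$. The same holds for bounded operators at a fixed time $s\ge t$. In particular, the action of a bounded $\bA_t$ determines both its parts, and $\bS\ge c$ implies $S\ge c$.
\item[(iv)] If $\bS\ge c>0$, then $\bS$ is invertible in $\Bc^\infty$, and $\|\bS^{-1}\|_\infty$ is bounded in terms of $c$ and $\|\bS\|_\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Use the conditional Jensen and Cauchy-Schwarz inequalities, with a third copy of $\Omega^1$ for $a\circ b$.

(ii) On one of the intervals in the sum, say $[s_0,s_1]$, let $M$ be the running maximum of $|X||\tilde X|$ and let $F_s=\int_s^{s_1}|\phi|$. Then $\int|\phi|M\,ds=M_{s_0}F_{s_0}+\int F\,dM$, and the optional projection of $F$ is at most $\|\phi\|_1$. Summing gives \eqref{carl}. To estimate $|X|_\sharp$, apply Doob's inequality from time $t$ when $k=0$. When $k\ge1$, apply it from a time in $[t+k-1,t+k]$ and average over that time. The last claim follows from \eqref{carl} with $\phi=|A|^2$ and $\phi=|a|^2$.

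(iii) Such signs exist because $\Jc_1\ne\emptyset$. They are bounded and orthonormal, so $\E'[a\eps_n'\phi']\to0$ a.e. This sequence is dominated by $\E'[|a||\phi'|]\in L^2_t$.

(iv) Put $\bM=\I-\bS/(2\|\bS\|_\infty)=(M,k)$ and $r=1-c/(2\|\bS\|_\infty)$. By (iii), both $M$ and $\bM$ have operator norm at most $r$ on $L^2(\Fc^1_t)$, for a.e.\ $(t,\omega^0)$. Expanding according to the first and last factor $k$ gives
\[
\bM^n=M^n+\sum_{i+l=n-1}M^ikM^l+\sum_{i+e+l=n-2}M^i(k\bM^ek)M^l.
\]
By Cauchy-Schwarz, the kernel $k\bM^ek$ is bounded by $Cr^e\|k\|_\infty^2$. Hence $\|\bM^n\|_\infty\le Cn^2r^{n-2}$, and the Neumann series converges in $\Bc^\infty$.
\end{proof}

The bounds (i) and (ii) hold with absolute values inside all integrals, which justifies the uses of Fubini's theorem below.

We write $dY\simeq-r\,ds+\sum_jq^jdW^j$ if the two sides differ by a local martingale having zero bracket with every $W^j$. Let $\Yc_t$ be the space of c\`adl\`ag adapted processes of this form on $[t,T]\times\Omega$ such that $Y,q^j\in L^2_t$, $\sup|Y|$ is square-integrable on bounded intervals, and $\E\int|r||X|\,ds<\infty$ for all $X\in\Xc_t$.

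Let $\Sb$ be the space of bounded, c\`adl\`ag, self-adjoint $d\times d$ operators $\bP=(K,\Lambda)$ such that, in each component,
\[
d\bP\simeq-\bG\,dt+\sum_j\bZ^jdW^j,\qquad \bG=(G,g)\in\Bc^1,\quad \bZ^j=(Z^j,\zeta^j).
\]
By symmetry, the integrand of $\Lambda$ against the copy $(W^j)'$ is $\zeta^{j*}$. We give $\Sb$ the norm $\|\bP\|_\infty+\|\bG\|_1$, where the supremum includes a finite terminal time. This norm is complete: the martingale property of $\bP+\int\bG\,dt$ passes to limits, and the $\bZ^j$ come from the Kunita-Watanabe decomposition. It\^o's formula for $|K|^2$ and $|\Lambda|^2$ on $[t,(t+1)\wedge T]$ gives
\begin{equation}\label{bmo}
\|\bZ\|_2^2\le C\|\bP\|_\infty\big(\|\bP\|_\infty+\|\bG\|_1\big).
\end{equation}
Finally, set $\bP^j=\bP$ for $j\in\Jc_0$ and $\bP^j=K$ for $j\in\Jc_1$.

\begin{Lemma}
Let $X\in\Xc_t$, $Y\in\Yc_t$ and $\bP\in\Sb$. Then $\bP X\in\Yc_t$, and
\begin{gather}
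\E[X_T\cdot Y_T-X_t\cdot Y_t]=\E\int_t^T\Big(b\cdot Y-X\cdot r+\sum_j\sigma^j\cdot q^j\Big)ds,\label{pair}\\
d(\bP X)\simeq\Big(-\bG X+\bP b+\sum_j\bZ^{j*}\sigma^j\Big)ds+\sum_j(\bZ^jX+\bP^j\sigma^j)\,dW^j.\label{prod}
\end{gather}
\end{Lemma}

\begin{proof}
On bounded intervals, the local martingale part of $X\cdot Y$ is dominated by an integrable variable, so it is a martingale. If $T=\infty$, the function $\E[X_s\cdot Y_s]$ is integrable, so it tends to zero along a sequence. This proves \eqref{pair}.

For $KX$, \eqref{prod} is It\^o's formula. On the doubled space, $\Lambda X'$ has drift $-gX'+\Lambda b'+\sum_j\zeta^{j*}(\sigma^j)'$, and its integrand against $W^j$ is $\chi^j=\zeta^jX'+1_{j\in\Jc_0}\Lambda(\sigma^j)'$. Let $N$ be its local martingale part. By \eqref{carl}, $N$ is dominated by an integrable variable on bounded intervals. So is $NW^j-\int\chi^jds$, stopped when $|W^j|$ reaches $n$. This stopping time does not depend on $\omega'$, and $\E'$ maps martingales to martingales. Hence the drift and the integrands of $\E'[\Lambda X']$ are obtained by applying $\E'$. The integrability required in $\Yc_t$ follows from \eqref{carl} and \eqref{bmo}.
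\end{proof}

For $\bP\in\Sb$ define
\begin{gather*}
\Lc(\bP)=\Pi^\top\bP\bA+\bA^*\bP\Pi+\sum_j\big(\bSi^{j*}\bP^j\bSi^j+\bSi^{j*}\bZ^j\Pi+\Pi^\top\bZ^{j*}\bSi^j\big),\\
\begin{pmatrix}\bPh&\bU^*\\ \bU&\bS\end{pmatrix}=\bQ+\Lc(\bP).
\end{gather*}
Here $\bPh,\bU\in\Bc^2$. The $m\times m$ block $\bS$ does not involve $\bZ$, so it lies in $\Bc^\infty$. The \emph{Riccati system} is
\begin{equation}\label{ric}
d\bP\simeq-\big(\bPh-\bU^*\bS^{-1}\bU\big)dt+\sum_j\bZ^jdW^j,\qquad\bP_T=\bR.
\end{equation}
Its local part is the classical stochastic Riccati equation for $K$, and its kernel part is the equation for $\Lambda$.

\begin{Definition}
A \emph{solution} is an element $\bP\in\Sb$ satisfying \eqref{ric}, with $\bS\ge c$ for some $c>0$. We then put $\bTh=(\Theta,\theta)=-\bS^{-1}\bU\in\Bc^2$ and $\bV=\binom{\I}{\bTh}$. The solution is \emph{stabilizing} if the closed-loop maps
\[
\Tc_t:\Xc_t\to\Dc_t,\qquad\Tc_tX=\Ec_t(\bV X),
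\]
are invertible and $\sup_{t<T}\|\Tc_t^{-1}\|<\infty$.
\end{Definition}

Since $\bTh$ may be unbounded, the last property is a restriction even in finite horizon; see Remark \ref{rem:nonuniq}. To a solution we attach the linear BSDE
\begin{equation}\label{bsde}
\begin{gathered}
dY\simeq-\Big(\bP\beta+\sum_j\bZ^{j*}\gamma^j+\bV^*\psi\Big)dt+\sum_jZ^{Y,j}dW^j,\qquad Y_T=L,\\
\psi=h+\bA^*Y+\sum_j\bSi^{j*}(\bP^j\gamma^j+Z^{Y,j}),
\end{gathered}
\end{equation}
and we let $\xi$ be the vector of the last $m$ components of $\psi$.

Let $\bP\in\Sb$ and $\Ec_tz=(\eta,\beta,\gamma)$. Formulas \eqref{pair} and \eqref{prod} give
\begin{equation}\label{ito}
\E[X_T\cdot\bP_TX_T-\eta\cdot\bP_t\eta]=\E\int_t^T\big(z\cdot\Lc(\bP)z-X\cdot\bG X+\Gamma\big)ds,
\end{equation}
where $\Gamma=2\beta\cdot\bP X+\sum_j\gamma^j\cdot(2\bZ^jX+2\bP^j\bSi^jz+\bP^j\gamma^j)$. If $\bP$ is a solution, completing the square yields
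\begin{equation}\label{sq}
J^0_t(z)=\E[\eta\cdot\bP_t\eta]+\E\int_t^T(v\cdot\bS v+\Gamma)\,ds,\qquad v=\alpha-\bTh X.
\end{equation}

\begin{Lemma}[\textbf{Verification theorem}]\label{L:ver}
Let $\bP$ be a stabilizing solution.
\begin{itemize}
\item[(i)] There is no other stabilizing solution, and {\rm(H2)}, {\rm(H3)} hold.
\item[(ii)] Equation \eqref{bsde} has at most one solution $Y\in\Yc_0$. If it has one, the unique optimal control and the value are
\begin{gather}
\alpha^*=\Theta X^*+\E'[\theta\,(X^*)']-\bS^{-1}\xi,\label{opt}\\
\begin{split}
V_0={}&\E\big[X_0\cdot K_0X_0+X_0\cdot\Lambda_0X_0'+2Y_0\cdot X_0\big]\\
&+\E\int_0^T\Big(2\beta\cdot Y+\sum_j\gamma^j\cdot(\bP^j\gamma^j+2Z^{Y,j})-\xi\cdot\bS^{-1}\xi\Big)dt.
\end{split}\label{val}
\end{gather}
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\Tc_t$ is invertible, each $v\in L^2_t$ and $(\eta,\beta,\gamma)\in\Dc_t$ determine a unique $z\in\Zc_t$ with $\Ec_tz=(\eta,\beta,\gamma)$ and $\alpha=\bTh X+v$. This linear map is bounded uniformly in $t$.

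(i) Taking $v=0$ gives (H2). For a homogeneous pair from $(0,0)$, \eqref{sq} gives $J^0_0(z)\ge c\|v\|^2\ge c'\|z\|^2$, which is (H3). By \eqref{sq} again, $\E[\eta\cdot\bP_t\eta]$ is the minimum of $J^0_t$ over homogeneous pairs from $(t,\eta)$. This determines $\bP$, by Lemma \ref{L:op}(iii) and right-continuity.

(ii) Apply \eqref{pair} to the difference $Y$ of two solutions and to $X=\Tc_t^{-1}(\eta,0,0)$. We get $\E[\eta\cdot Y_t]=0$ for all $\eta$, which proves uniqueness. Now let $Y$ be a solution and $z$ an admissible pair. Add twice \eqref{pair} to \eqref{sq}. The terms linear in $z$ combine into $2\psi\cdot(z-\bV X)=2\xi\cdot v$. Hence $J(\alpha)$ equals the right side of \eqref{val} plus
\[
\E\int_0^T(v+\bS^{-1}\xi)\cdot\bS(v+\bS^{-1}\xi)\,dt.
\]
Since $\xi\in L^2_0$, the choice $v=-\bS^{-1}\xi$ is admissible, and it is the only minimizer.
\end{proof}

\section{Solution to LQMKV}\label{S4}

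We now assume (H2) and (H3) and construct a stabilizing solution. Unless stated otherwise, $c,C>0$ depend only on $\kappa$, $\delta$, the dimensions and a bound for $\|\cf\|_\infty$. The \emph{local problem} is obtained by deleting all kernels from $\cf$; its objects carry the superscript $\ell$.

\paragraph{Step 1.} We begin with open-loop estimates.

\begin{Lemma}\label{L:onto}
The map $\Ec_t:\Zc_t\to\Dc_t$ has a right inverse of norm at most $C$, and
\begin{equation}\label{coer}
J^0_t(z)\ge c\|z\|_{\Zc_t}^2-C\|\Ec_tz\|^2,\qquad z\in\Zc_t.
\end{equation}
At initial times $t>0$, the local problem satisfies {\rm(H2)} and {\rm(H3)} with the same constants.
\end{Lemma}

\begin{proof}
We use Datko's restarting argument \cite{Dat}. Take the pair from $(t,\eta)$ given by (H2). If $t+1+4\kappa^2<T$, some $t_1\in[t+1,t+1+4\kappa^2]$ satisfies $\|X_{t_1}\|\le\|\eta\|/2$. Restart from $(t_1,X_{t_1})$ and iterate. The resulting homogeneous pair satisfies $\|z1_{[t+s,T]}\|\le Ce^{-cs}\|\eta\|$.

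Next cut $(\beta,\gamma)$ into pieces supported on the intervals $[t+k,t+k+1]$. For each piece, solve the state equation on its interval with zero initial value and zero control, and continue with a decaying pair as above. Summing and using Young's convolution inequality gives a preimage of $(\eta,\beta,\gamma)$ with the required bound. On $\ker\Ec_t$ the norms $\|z\|$ and $\|z\|_{\Zc_t}$ are equivalent, so \eqref{coer} follows from (H3).

Let $t>0$, and let $z^n$ be the pair from $(t,\eps_n\eta)$ given by (H2). Then $\eps_nz^n$ is bounded in $\Zc_t$. For a bounded kernel $a$ and $\phi\in L^2_t$, Lemma \ref{L:op}(iii) gives
\[
\E\int\phi\cdot\eps_n(az^n)\,ds=\E\int a^*(\eps_n\phi)\cdot z^n\,ds\to0.
\]
Thus $\Ec_t^\ell(\eps_nz^n)\to(\eta,0,0)$ weakly, and a weak limit point of $\eps_nz^n$ proves the local (H2).

If $\Ec^\ell_tz=0$, then $\Ec_t(\eps_nz)\to0$ strongly. So there are $z^n\in\ker\Ec_t$ with $z^n-\eps_nz\to0$ in $\Zc_t$. Then $J^0_t(z^n)\to J_t^{0,\ell}(z)$ and $\|z^n\|\to\|z\|$, which proves the local (H3).
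\end{proof}

For affine data $\varpi=(\eta,\beta,\gamma,h,L)$ on $[t,T]$, consider the Hamiltonian system for $u=(z,p,q)$, with $z\in\Zc_t$ and $p\in\Yc_t$:
\begin{equation}\label{ham}
\begin{gathered}
\Ec_tz=(\eta,\beta,\gamma),\qquad dp\simeq-r\,ds+\sum_jq^jdW^j,\qquad p_T=\bR X_T+L,\\
\Pi^\top r=\bQ z+h+\bA^*p+\sum_j\bSi^{j*}q^j.
\end{gathered}
\end{equation}

\begin{Lemma}\label{L:ham}
System \eqref{ham} has a unique solution, and $\|z\|_{\Zc_t}+\|p\|+\|q\|\le C\|\varpi\|$. For $t>0$ the same holds for the local problem.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:onto}, the cost on $[t,T]$ has a unique critical point $z$ under the constraint $\Ec_tz=(\eta,\beta,\gamma)$. It has a unique Lagrange multiplier $(\pi,p,q)\in\Dc_t$, and both are bounded by $C\|\varpi\|$. The multiplier equation says that the last line of \eqref{ham} holds for some $r\in L^2_t$, and that for all $\tilde X\in\Xc_t$,
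\begin{equation}\label{lag}
\E[\tilde X_T\cdot(\bR X_T+L)-\tilde X_t\cdot\pi]=\E\int_t^T\Big(\tilde b\cdot p-\tilde X\cdot r+\sum_j\tilde\sigma^j\cdot q^j\Big)ds.
\end{equation}
By \eqref{pair}, every solution of \eqref{ham} provides such a multiplier. This gives uniqueness. For existence, set
\[
\hat p_s=\E_s\Big[e^{s-T}(\bR X_T+L)+\int_s^Te^{s-\tau}(r+p)_\tau\,d\tau\Big].
\]
Then $d\hat p\simeq-(r+p-\hat p)ds+\sum_j\hat q^jdW^j$. The inequalities of Doob and Young, and It\^o's formula for $|\hat p|^2$, show that $\hat p\in\Yc_t$. Subtracting \eqref{lag} from \eqref{pair} gives
\[
\E[\tilde X_t\cdot(\hat p_t-\pi)]+\E\int_t^T\Big((\tilde b+\tilde X)\cdot(\hat p-p)+\sum_j\tilde\sigma^j\cdot(\hat q^j-q^j)\Big)ds=0.
\]
The triple $(\tilde X_t,\tilde b+\tilde X,\tilde\sigma)$ ranges over all of $\Dc_t$. So $(p,q)=(\hat p,\hat q)$, and \eqref{ham} holds. Only initial times in $[t,T)$ were used, so the argument also applies to the local problem when $t>0$.
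\end{proof}

The next lemma says that the effect of the interaction is controlled, pointwise in $\omega$, by the $L^1(\Omega^1)$ norm of the initial state. This is what will make $\Lambda$ bounded. Define the conditional norms
\begin{align*}
\Nc(u)^2&=\E_t\Big[|X|_\sharp^2+\int_t^T(|z|^2+|p|^2+|q|^2)ds\Big],\\
\Nc(\varpi)^2&=\E_t\Big[|\eta|^2+|L|^2+\int_t^T(|\beta|^2+|\gamma|^2+|h|^2)ds\Big].
\end{align*}
Let $\varpi(u)$ be the affine data, with zero initial value, formed by the kernel terms of \eqref{ham} evaluated at $u$. Thus $u$ solves \eqref{ham} with data $\varpi$ if and only if it solves the local system with data $\varpi+\varpi(u)$.

\begin{Lemma}\label{L:comp}
Let $t>0$. Let $u$ and $u^\ell$ solve the full and the local system with data $(\eta,0,0,0,0)$. Then, almost surely,
\[
\Nc(u^\ell)\le C|\eta|,\qquad\Nc(u-u^\ell)\le C\,\E^1|\eta|.
\]
\end{Lemma}

\begin{proof}
Multiplication by the indicator of an event of $\Fc^0_t$ commutes with the full system. For the local system, any event of $\Fc_t$ may be used. So Lemma \ref{L:ham} gives, for a solution $\tilde u$ with arbitrary data $\varpi$,
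\begin{equation}\label{cond}
\E^1[\Nc(\tilde u)^2]\le C\,\E^1[\Nc(\varpi)^2]\quad\text{(full)},\qquad\Nc(\tilde u)\le C\Nc(\varpi)\quad\text{(local)}.
\end{equation}
In particular $\Nc(u^\ell)\le C|\eta|$. The conditional Cauchy-Schwarz inequality on the doubled space gives
\begin{equation}\label{mink}
\E_t\int_t^T(\E^1|\phi|)^2ds=\E^1\E'\E_t\int_t^T|\phi||\phi'|\,ds\le\Big(\E^1\Big[\Big(\E_t\int_t^T|\phi|^2ds\Big)^{1/2}\Big]\Big)^2,
\end{equation}
and similarly for terminal values. Since the kernels are bounded, $\Nc(\varpi(\tilde u))\le C\,\E^1\Nc(\tilde u)$ for every $\tilde u$.

The difference $u-u^\ell$ solves the full system with data $\varpi(u^\ell)$. By \eqref{cond}, $\E^1\Nc(u-u^\ell)\le C\,\E^1|\eta|$, hence $\E^1\Nc(u)\le C\,\E^1|\eta|$. The same difference also solves the local system with data $\varpi(u)$. So $\Nc(u-u^\ell)\le C\,\E^1\Nc(u)\le C\,\E^1|\eta|$.
\end{proof}

\paragraph{Step 2.} We turn to estimates at a stabilizing solution.

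\begin{Lemma}\label{L:dec}
Let $\bP$ be a stabilizing solution.
\begin{itemize}
\item[(i)] Let $\Ec_tz=(\eta,\beta,\gamma)$, $Y\in\Yc_t$ and $p=\bP X+Y$, with integrands $q$. Then $(z,p,q)$ solves \eqref{ham} if and only if $Y$ solves \eqref{bsde} on $[t,T]$ and $\alpha=\bTh X-\bS^{-1}\xi$.
\item[(ii)] The process $u$ of Lemma \ref{L:comp} satisfies
\begin{equation}\label{fb}
z=\bV X,\qquad p=\bP X,\qquad q^j=\bZ^jX+\bP^j\bSi^jz.
\end{equation}
The process $u^\ell$ satisfies the same relations with all operators replaced by their local parts.
\item[(iii)] $\bS\ge\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $-r^Y$ be the drift of $Y$. By \eqref{prod}, the last line of \eqref{ham} reads
\[
\Pi^\top\Big(\bG X+r^Y-\bP\beta-\sum_j\bZ^{j*}\gamma^j\Big)=(\bQ+\Lc(\bP))z+\psi.
\]
The lower block is $\alpha=\bTh X-\bS^{-1}\xi$. Given this and \eqref{ric}, the upper block is the drift in \eqref{bsde}. The terminal conditions also agree.

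(ii) The claim for $u$ follows from (i) with $Y=0$ and $X=\Tc_t^{-1}(\eta,0,0)$, and from uniqueness. Let $u^n$ be the solution with initial value $\eps_n\eta$. Then $u^n-\eps_nu^\ell$ solves \eqref{ham} with data $\varpi(\eps_nu^\ell)$, which tend to zero by Lemma \ref{L:op}(iii). So $u^n-\eps_nu^\ell\to0$ in the norms of Lemma \ref{L:ham}. Multiply \eqref{fb} for $u^n$ by $\eps_n$ and pass to the limit, using Lemma \ref{L:op}(ii) and (iii).

(iii) Let $v$ be supported in $O=\{s\in[t,t+\tau],\ |\Theta_s|^2+\E'|\theta_s|^2\le n^2\}$. Let $z$ be the homogeneous pair from $(0,0)$ with $\alpha=\bTh X+v$. Then $\|1_O\bTh X\|\le C_{\bP}\,n\sqrt\tau\,\|v\|$, where $C_{\bP}$ may depend on $\bP$. For small $\tau$, \eqref{sq} and (H3) give
\[
\E\int v\cdot\bS v\,ds\ge\delta\|1_O\alpha\|^2\ge\delta(1-C_{\bP}\,n\sqrt\tau)^2\|v\|^2.
\]
The outer terms are additive over disjoint time intervals. Sum over a partition of mesh $\tau$, let $\tau\to0$, and then let $n\to\infty$.
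\end{proof}

Write the Riccati system as $\Rc(\cf,\bP)=0$, where
\[
\Rc(\cf,\bP)=\big(\bG-\bPh+\bU^*\bS^{-1}\bU,\ \bP_T-\bR\big).
\]
The target is the Banach space of pairs $(\bF,\bH)$ of self-adjoint operators, with $\bF\in\Bc^1$ and $\bH$ bounded and $\Fc_T$-measurable. By \eqref{bmo} and Lemma \ref{L:op}(i), the map $(\cf,\bP)\mapsto(\bPh,\bU,\bS)\in\Bc^2\times\Bc^2\times\Bc^\infty$ is a continuous polynomial. Inversion is smooth in the Banach algebra $\Bc^\infty$. Hence $\Rc$ is $C^1$ on the open set where $\bS$ is uniformly positive. Below, a dot marks a direction of differentiation.

\begin{Proposition}\label{P:lin}
Let $\bP$ be a stabilizing solution, and suppose that $D\Rc(\cf,\bP)(\dot\cf,\dot\bP)=(\bF,\bH)$. Put $e=\|\dot\cf\|_\infty+\|\bF\|_1+\|\bH\|_\infty$ and $\nu=1+\|\bZ\|_2$. Then
\begin{equation}\label{key}
\|\dot\bP\|_\infty\le Ce,\qquad\|\dot\bZ\|_2\le C_1e\nu,\qquad\|\dot\bG\|_1\le C_1e\nu^2.
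\end{equation}
The constant $C$ does not depend on $\bP$, and $C_1$ depends on $\bP$ only through a bound for $\|\bP\|_\infty$.
\end{Proposition}

\begin{proof}
Differentiating the Schur complement gives $\dot\bP_T=\dot\bR+\bH$ and
\begin{equation}\label{lin}
\begin{gathered}
\dot\bG=\bF+\bV^*\big(\Lc(\dot\bP)+\dot\bQ+\bO+\bO^*\big)\bV,\\
\bO=\dot\bA^*\bP\Pi+\sum_j\dot\bSi^{j*}(\bZ^j\Pi+\bP^j\bSi^j).
\end{gathered}
\end{equation}
Fix $t>0$ and $\eta\in L^2(\Fc_t)$, and let $u,u^\ell$ be as in Lemma \ref{L:comp}. Apply \eqref{ito} to $\dot\bP$ along $u$. By \eqref{fb} and \eqref{lin}, $\E[\eta\cdot\dot\bP_t\eta]=\Qc(u)$, where
\[
\Qc(u)=\E\Big[X_T\cdot(\dot\bR+\bH)X_T+\int_t^T\Big(X\cdot\bF X+z\cdot\dot\bQ z+2p\cdot\dot\bA z+2\sum_jq^j\cdot\dot\bSi^jz\Big)ds\Big].
\]
Split $\Qc=\Qc^\ell+\Qc^k$ according to local parts and kernels. The local part of \eqref{lin} and Lemma \ref{L:dec}(ii) give, in the same way, $\E[\eta\cdot\dot K_t\eta]=\Qc^\ell(u^\ell)$. We now use \eqref{carl} for the terms in $\bF$, and the conditional Cauchy-Schwarz inequality as in \eqref{mink}. With Lemma \ref{L:comp}, this yields
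\begin{align*}
|\Qc^\ell(u^\ell)|&\le Ce\,\E[\Nc(u^\ell)^2]\le Ce\,\E|\eta|^2,\\
|\Qc^\ell(u)-\Qc^\ell(u^\ell)|&\le Ce\,\E\big[\Nc(u-u^\ell)\big(\Nc(u)+\Nc(u^\ell)\big)\big]\le Ce\,\E[(\E^1|\eta|)^2],\\
|\Qc^k(u)|&\le Ce\,\E[(\E^1\Nc(u))^2]\le Ce\,\E[(\E^1|\eta|)^2].
\end{align*}
The first line gives $|\dot K_t|\le Ce$. The other two give
\[
\big|\E[\eta\cdot\dot\Lambda_t\eta']\big|\le Ce\,\E[(\E^1|\eta|)^2].
\]
Take $\eta=1_{E_0}\big(x_11_{E_1}/\mathbb P^1(E_1)\pm x_21_{E_2}/\mathbb P^1(E_2)\big)$, with unit vectors $x_1,x_2$, $E_0\in\Fc^0_t$ and $E_1,E_2\in\Fc^1_t$. By polarization, the average of $x_1\cdot\dot\Lambda_tx_2$ over every non-null rectangle $E_0\times E_1\times E_2$ is at most $Ce$ in absolute value. A monotone class argument gives $|\dot\Lambda_t|\le Ce$. Right-continuity and the terminal condition complete the first estimate in \eqref{key}.

By Lemmas \ref{L:dec}(iii) and \ref{L:op}(iv), $\|\bV\|_2\le C_1\nu$. Since $\Pi\bV=\I$, each product in \eqref{lin} has at most two unbounded factors. Therefore
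\[
\|\dot\bG\|_1\le C_1\big(e\nu^2+\nu\|\dot\bZ\|_2\big).
\]
Now \eqref{bmo} for $\dot\bP$ gives $\|\dot\bZ\|_2^2\le C_1(e^2\nu^2+e\nu\|\dot\bZ\|_2)$. The remaining two estimates follow.
\end{proof}

\paragraph{Step 3.} We now deform the coefficients. Call $\cf$ \emph{regular} if it has a stabilizing solution at which $\partial_{\bP}\Rc$ is an isomorphism.

\begin{Proposition}\label{P:cont}
Let $\cf^\lambda=(1-\lambda)\cf^0+\lambda\cf^1$ satisfy {\rm(H2)} and {\rm(H3)} with constants independent of $\lambda\in[0,1]$. If $\cf^0$ is regular, so is $\cf^1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{L:op}(ii), $\Tc_t$ depends continuously on $(\cf,\bP)$ in operator norm, uniformly in $t$. So the stabilizing property survives small perturbations. By the implicit function theorem and Lemma \ref{L:ver}(i), the set of regular $\lambda$ is open in $[0,1]$, and the stabilizing solution $\bP^\lambda$ is $C^1$ on it. It remains to show that $\lambda_*>0$ is regular whenever all of $[0,\lambda_*)$ is.

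Apply Proposition \ref{P:lin} to $\dot\cf=\cf^1-\cf^0$ and $\dot\bP=\partial_\lambda\bP^\lambda$, with $\bF=0$ and $\bH=0$. The first estimate bounds $\|\bP^\lambda\|_\infty$ on $[0,\lambda_*)$, so $C_1$ is uniform there. The second gives
\[
\nu(\lambda)\le\nu(0)+C_1e\int_0^\lambda\nu(\mu)\,d\mu,
\]
so $\nu$ is bounded by Gronwall's lemma. By the third, $\bP^\lambda$ is Lipschitz in $\Sb$, and it has a limit at $\lambda_*$. The limit satisfies $\bS\ge\delta$ by Lemma \ref{L:dec}(iii), hence is a solution.

For $z=\bV^\lambda X$ with $X\in\Xc_t$, \eqref{coer} and \eqref{sq} give
\[
c\|z\|_{\Zc_t}^2-C\|\Tc^\lambda_tX\|^2\le J^0_t(z)\le C_2\|\Tc^\lambda_tX\|\big(\|z\|_{\Zc_t}+\|\Tc_t^\lambda X\|\big),
\]
with $C_2$ independent of $t$ and of $\lambda<\lambda_*$. So the inverses of $\Tc_t^\lambda$ are uniformly bounded. The inverses of $\partial_{\bP}\Rc$ are uniformly bounded too, by \eqref{key} with $\dot\cf=0$. A norm limit of isomorphisms with uniformly bounded inverses is an isomorphism with the same bound. Thus $\lambda_*$ is regular.
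\end{proof}

Choose $\mu$ with $2\mu\ge1+2\|\bA\|_\infty+\sum_j\|\bSi^j\|_\infty^2$, and follow the three segments
\[
\Big(-\mu\Pi,0,\I,\frac{\I}{2\mu}\Big)\ \to\ \Big(\bA-\mu\Pi,\bSi,\I,\frac{\I}{2\mu}\Big)\ \to\ \Big(\bA,\bSi,\I,\frac{\I}{2\mu}\Big)\ \to\ (\bA,\bSi,\bQ,\bR).
\]
The starting point is regular. Indeed, $\bP=\I/(2\mu)$ is a stabilizing solution with $\bTh=0$. The derivative is $\dot\bP\mapsto(\dot\bG+2\mu\dot\bP,\dot\bP_T)$, whose inverse is given by
\[
\dot\bP_t=\E_t\Big[e^{-2\mu(T-t)}\bH+\int_t^Te^{-2\mu(s-t)}\bF_s\,ds\Big].
\]
On the first segment, the zero control gives $\frac d{ds}\E|X_s|^2\le-\E|X_s|^2$, hence (H2). On the second, (H2) follows by multiplying the pairs of the original system by $e^{-(1-\lambda)\mu(s-t)}$. On both, (H3) holds with constant $1$. On the third segment the dynamics are fixed, and (H3) holds with constant $\min(1,\delta)$. Three applications of Proposition \ref{P:cont} show that $\cf$ has a stabilizing solution $\bP$.

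\paragraph{Final step.} Let $(z,p,q)$ solve \eqref{ham} at $t=0$ with the given affine data. By Lemma \ref{L:dec}(i), $Y=p-\bP X\in\Yc_0$ solves \eqref{bsde}. We arrive at the main result.

\begin{Theorem}\label{thm}
Let $T\in(0,\infty]$ and assume {\rm(H1)}. The following are equivalent.
\begin{itemize}
\item[(a)] Conditions {\rm(H2)} and {\rm(H3)} hold.
\item[(b)] The Riccati system \eqref{ric} has a stabilizing solution $(K,\Lambda)$.
\item[(c)] Condition {\rm(H2)} holds, and problem \eqref{sde}--\eqref{cost} has an optimal control for all affine data.
\end{itemize}
In this case the stabilizing solution is unique, \eqref{bsde} has a unique solution in $\Yc_0$, the unique optimal control is the feedback \eqref{opt}, and the value is \eqref{val}. If $T<\infty$, condition {\rm(H2)} may be omitted.
\end{Theorem}

\begin{proof}
Steps 1--3 prove that (a) implies (b). The final step and Lemma \ref{L:ver} show that (b) implies (a), (c) and the remaining assertions. Assume (c), and set all affine data except $h$ to zero. The admissible pairs then form the closed subspace $\ker\Ec_0$ of $L^2_0$, on which $J^0_0$ is represented by a bounded self-adjoint operator. Since a minimizer exists for every $h$, this operator is nonnegative and onto. It is therefore invertible and coercive, which is (H3).
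\end{proof}

\section{Remarks and Extensions}\label{S5}

For definite weights, nonnegativity singles out the stabilizing solution. The next result is the direct extension of \cite[Theorem 4.4]{BP} to random coefficients. Let $(\bI\;\,\bN)$ be the last block row of $\bQ$.

\begin{Proposition}
Let $T<\infty$, $\bQ\ge0$, $\bR\ge0$ and $\bN\ge c>0$. Then the conclusions of Theorem \ref{thm} hold, and the stabilizing solution is the only solution with $\bP\ge0$.
\end{Proposition}

\begin{proof}
Put $w=\alpha+\bN^{-1}\bI X$. Then $\E^1[z\cdot\bQ z]\ge c\,\E^1|w|^2$. For homogeneous pairs, Gronwall's lemma gives $\|z\|\le C(\|\eta\|+\|w\|)$. So (H3) holds. The stabilizing solution is nonnegative because it represents the minimum of $J^0_t$.

Let $\bP\ge0$ be any solution. By \eqref{sq}, it suffices to solve $\Tc_tX=(\eta,0,0)$ in $\Xc_t$ for every $(t,\eta)$, since $\bP$ then represents the same minimum. Suppose that $X$ solves the closed-loop equation with $X_{\cdot\wedge\tau_n}\in\Xc_t$, for increasing stopping times $\tau_n$ that eventually equal $T$. Suppose also that either the $\tau_n$ are $\F^0$-stopping times or all kernels vanish. Then \eqref{ito} applies to the stopped processes and gives
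\[
c\,\E\int_t^{\tau_n}|w|^2ds\le\E[\eta\cdot\bP_t\eta].
\]
By Gronwall's lemma and monotone convergence, $X\in\Xc_t$.

Apply this first to $K\ge0$ and the local problem, whose weights are definite by Lemma \ref{L:op}(iii). Its closed-loop equation is a linear SDE with pathwise square-integrable coefficients, and we stop when $|X|$ reaches $|\eta|+n$. We conclude that $K$ is the stabilizing solution of the local problem.

Now let $k$ collect the kernels of $\bA\bV$ and $\bSi^j\bV$. Let $\tau_n$ be the first time at which $\int_t^\cdot\E^1\E'|k|^2ds$ reaches $n\epsilon$, capped at $T$. Given $X$ up to $\tau_n$, the map
\[
\tilde X\mapsto(\Tc^\ell_t)^{-1}\big(\eta,\ 1_{[t,\tau_n]}kX+1_{(\tau_n,\tau_{n+1}]}k\tilde X\big)
\]
has Lipschitz constant $O(\sqrt\epsilon)$ on $\Xc_t$. For small $\epsilon$ it has a fixed point. This fixed point extends $X$ to $\tau_{n+1}$, by pathwise uniqueness for the local equation. The preceding argument now applies to $\bP$.
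\end{proof}

\begin{remark}\label{rem:nonuniq}
\emph{With indefinite weights, a solution need not be stabilizing, even under {\rm(H3)}.} Take $d=m=T=1$, one Brownian motion and no kernels. Let $y_0=0$ and $dy=\phi^2dt+\phi\,dW$, where $\phi_t=(1-t)^{-1/2}$ until $y$ leaves $(-2,2)$ and $\phi_t=0$ afterwards. The exit occurs before time $1$, and $\E_t\int_t^1\phi^2ds\le4$. Consider
\[
dX=\alpha\,dW,\qquad J(\alpha)=\E\Big[\int_0^1(1-y_t)\alpha_t^2\,dt+y_1X_1^2\Big].
\]
Then $K=y$ is a solution with $S=1$ and $\Theta=-\phi$. By \eqref{sq}, $J=\|v\|^2$ with $v=\alpha+\phi X$.

Let $f(x)=1-e^x(c_1\cos x+c_2\sin x)$, with constants chosen so that $f(\pm2)=0$. Then $\frac12f_{xx}-f_x+f=1$ and $f(0)=1-\cosh2/\cos2>0$. Formula \eqref{ito} for $f(y)$ gives, for every admissible pair,
\[
-f(0)\,\E[X_0^2]=\E\int_0^1\big(\phi^2X^2+2(f_x-f)(y)\,\phi Xv+f(y)v^2\big)dt.
\]
For $X_0=0$ this yields $\|\phi X\|\le C\|v\|$, so (H3) holds. For $X_0=1$ it rules out $v=0$, so $K=y$ is not stabilizing. Theorem \ref{thm} supplies a second bounded solution with $S$ uniformly positive. Unique solvability under uniform convexity, as in \cite{SXY}, must therefore be understood among solutions whose feedback is admissible.
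\end{remark}

\begin{remark}
\textbf{a.} In the deterministic-coefficient model of \cite{BP}, the kernel is deterministic, and the two Riccati matrices of that paper are our $K$ and $K+\Lambda$.

\textbf{b.} The term that obstructs \cite{BP} can be seen explicitly. Take $T<\infty$, the filtration of one individual Brownian motion, $dX=\alpha\,dW$ and $J=\E\int_0^T\alpha^2dt+c\,\E[\Xi X_T]^2$, with $\Xi$ bounded and $c\in\R$. Write $\Xi_t=\E_t\Xi$ and $d\Xi_t=\phi_tdW_t$. Then (H3) holds if and only if $1+c\,\mathrm{Var}(\Xi)>0$, and substitution gives
\[
K=0,\quad\Lambda_t=c_t\,\Xi_t\Xi_t',\quad\alpha^*_t=-c_t\phi_t\,\E[\Xi_tX^*_t],\quad c_t=\frac{c}{1+c\,\E[(\Xi-\Xi_t)^2]}.
\]
Here the whole feedback comes from the martingale integrand of the kernel.

\textbf{c.} The kernel may have infinite rank even when only $\bar X$ appears in the model. Take $T=\infty$, running cost $\bar X^2+\alpha^2$, and $dX=-bX\,dt$ with $b$ uniform on $[1,2]$ and $\Fc^1_0$-measurable. Then $K=0$ and $\Lambda=1/(b+b')$.
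\end{remark}

\section{The Infinite-Horizon Problem}\label{S6}

Theorem \ref{thm} already includes $T=\infty$. Its hypotheses simplify in two common situations.

\begin{Proposition}
Let $T=\infty$.
\begin{itemize}
\item[(i)] If $\bQ\ge c>0$, a stabilizing solution exists if and only if {\rm(H2)} holds.
\item[(ii)] Suppose that the homogeneous equation with zero control satisfies $\|X_s\|\le Ce^{-c(s-t)}\|X_t\|$ for all $s\ge t$ and all initial values. Then every $\alpha\in L^2_0$ is admissible. A stabilizing solution exists if and only if, for some $c'>0$, $J^0_0(z)\ge c'\|\alpha\|^2$ for all homogeneous pairs from $(0,0)$.
\end{itemize}
\end{Proposition}

\begin{proof}
In (i), (H3) is immediate. In (ii), (H2) holds with zero control. The convolution argument of Lemma \ref{L:onto}, with $\alpha$ treated as a forcing term, gives $\|X\|\le C(\|X_0\|+\|\alpha\|+\|\beta\|+\|\gamma\|)$. So the stated condition is equivalent to (H3).
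\end{proof}

\begin{remark}
Theorem 6.6 of \cite{BP} concerns constant matrices and definite weights. It assumes a lower bound (H3') on the discount rate, the solvability (H4') of the BSDE for $Y$, and a further lower bound (H5') that makes the discounted closed loop mean-square exponentially stable. Under (H5'), their Riccati matrices therefore form a stabilizing solution. By Theorem \ref{thm}, (H4') is then automatic.

Some condition is needed in place of (H5'). For $dX=\alpha\,dt$, $\rho=2$ and running cost $(\alpha-X)^2$, their other hypotheses hold. After rescaling, the problem is to minimize $\int_0^\infty|dX/dt|^2dt$ over square-integrable $X$. For $X_0\ne0$ the infimum is zero and is not attained.
\end{remark}

\section{Application to an Exhaustible Resource with Heterogeneous Producers}\label{S7}

We return to the production model of \cite[Section 7]{BP}, and let the volatility, the temporary price impact and the penalty on irregular production depend on each producer's history. The reserve follows $dX=-\alpha\,dt+\sigma X\,dW$, with $X_0=x_0>0$ and $W$ an individual noise. The running cost, discounted at rate $\rho$ over an infinite horizon, is
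\[
n_t\alpha_t^2+\vartheta_t(\alpha_t-\bar\alpha_t)^2-\frac c{x_0}\alpha_tX_t-\eps\alpha_t\bar X_t+2H_t\alpha_t,\qquad H_t=\frac{c+\eps x_0-P^0_t}2.
\]
The constants $c,\eps>0$ measure the extraction cost and the permanent impact. The exogenous price satisfies $\E\int_0^\infty e^{-\rho t}|P^0_t|^2dt<\infty$. The processes $\sigma,n,\vartheta$ are bounded and progressive, with $\vartheta\ge0$, $n\ge\delta_0$ and $\rho-\sigma^2\ge\delta_0$ for some $\delta_0>0$.

We rescale as in Remark \ref{rem:model}. The zero control gives (H2). The weights are indefinite, but for $X_0=0$ It\^o's formula for $e^{-\rho t}X^2$ and $e^{-\rho t}\bar X^2$ turns the quadratic part of the cost into
\[
\E\int_0^\infty e^{-\rho t}\Big(n\alpha^2+\vartheta(\alpha-\bar\alpha)^2+\frac{c(\rho-\sigma^2)}{2x_0}X^2+\frac{\eps\rho}2\bar X^2\Big)dt.
\]
Hence (H3) holds and Theorem \ref{thm} applies.

To display the equations, take $\vartheta=0$. Put $k=K+\frac c{2x_0}$ and $l=\Lambda+\frac\eps2$, and let $Z,\zeta$ be the integrands of $K,\Lambda$ against $W$. Up to martingale increments, \eqref{ric} reads
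\begin{align*}
-dK&=\Big((\sigma^2-\rho)K+2\sigma Z-\frac{k^2}n\Big)dt,\\
-d\Lambda&=\Big(-\rho\Lambda+\sigma\zeta+\sigma'\zeta^*-\Big(\frac kn+\frac{k'}{n'}\Big)l-l\circ\frac ln\Big)dt.
\end{align*}
With $Y$ the solution of \eqref{bsde} for the rescaled problem, the optimal extraction rate is
\[
\alpha^*_t=\frac1{n_t}\Big(k_tX^*_t+\E'\big[l_t\,(X^*_t)'\big]+e^{\rho t/2}Y_t-H_t\Big).
\]
For constant parameters, the equations for $K$ and $K+\Lambda$ reduce to the two algebraic equations of \cite{BP}. In general, each producer reacts to a weighted average of the other reserves, and the weight depends on the histories of both producers.

\section{Conclusion}\label{S8}

Replacing the second Riccati matrix by a kernel on two copies of the individual noise solves the LQMKV problem for arbitrary bounded random coefficients, in finite and infinite horizon. Stabilizability and uniform convexity are both necessary and sufficient for this representation. We have not treated unbounded coefficients, or costs that are convex but not uniformly convex. In the latter case, Theorem \ref{thm} shows that a stabilizable problem has no optimal control for some affine data.

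\end{document}
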